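\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Time-harmonic forcing of 1D NLS on the half-line]{The Dirichlet-to-Neumann problem for the defocusing nonlinear Schr\"odinger equation on the half-line with time-harmonic boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35B40}
\keywords{nonlinear Schr\"odinger equation (NLS), Dirichlet-to-Neumann map, asymptotic periodicity, rarefaction wave}

\begin{document}

\begin{abstract}
We show that if the Dirichlet datum for $i\partial_tu+\partial_x^2u-2|u|^2u=0$ on the half-line approaches $ae^{i\omega t}$, then the Neumann value approaches $ce^{i\omega t}$, with an explicit $c=c(a,\omega)$. There is no restriction on the amplitude, the frequency, or the size of the initial datum. For $\omega\neq0$ the difference is square integrable in time, and it tends to zero pointwise for $H^2$ data. For $\omega=0$ and data of finite variance, it tends to zero in $L^2$ on unit time intervals.
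\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of the defocusing cubic nonlinear Schr\"odinger (NLS) equation driven from the boundary:
\begin{equation}\label{E:nls}
\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u-2|u|^2u=0 &&\text{for }x>0,\ t>0\\
&u(0,t)=f(t)=(a+h(t))e^{i\omega t} &&\text{for }t>0\\
&u(x,0)=\phi(x) &&\text{for }x>0
\end{aligned}
\right.
\end{equation}
Here $a>0$, $\omega\in\mathbb R$, and $h$ is a transient. The question is whether the Neumann value $\partial_xu(0,t)$ also becomes periodic, and if so with what amplitude.

Let $\ell^1H^s$ be the space of $h\in H^s_{\rm loc}([0,\infty))$ with $\sum_{N\ge0}\|h\|_{H^s(N,N+1)}<\infty$. Our standing assumption is
\begin{equation}\label{E:data}
\phi\in H^1(\mathbb R^+),\qquad h\in\ell^1H^1,\qquad \phi(0)=f(0).
\end{equation}
The condition on $h$ holds, for example, if $|h|+|h'|\le C(1+t)^{-1-\delta}$ for some $\delta>0$.

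Holmer \cite{H}, adapting Colliander--Kenig \cite{CK}, solved the half-line problem locally in time by replacing the boundary with a point source on the whole line. For the linear equation with zero initial datum, the strength of that source is a half derivative of $f$. It corresponds to the Neumann value
\[
\partial_xu(0,t)=-\frac1{2\pi}\int_{\mathbb R} e^{it\tau}(\tau-i0)^{1/2}\hat f(\tau)\,d\tau .
\]
Thus the linear response to $ae^{i\omega t}$ has amplitude $-a\sqrt\omega$ if $\omega>0$ and $ia\sqrt{-\omega}$ if $\omega<0$. We seek the nonlinear counterpart of this rule, and we use the source to give the Neumann value a meaning at finite energy.

\begin{definition}\label{D:neumann}
A solution $u\in C([0,T];H^1(\mathbb R^+))$ of \eqref{E:nls} has \emph{Neumann value} $f_N\in L^2(0,T)$ if its even extension satisfies
\[
i\partial_tu+\partial_x^2u-2|u|^2u=2f_N(t)\delta_0(x)
\]
on $\mathbb R\times(0,T)$. We then write $f_N(t)=\partial_xu(0,t)$.
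\end{definition}

Under \eqref{E:data} the solution is global and has a Neumann value (Prop.~\ref{P:laws}). Its limit will be the following solution of $\Phi''=\omega\Phi+2|\Phi|^2\Phi$, $\Phi(0)=a$.

\begin{definition}\label{D:profile}
For $\omega>0$ let $\mu=\sqrt\omega$ and $\Phi(x)=\mu/\sinh(\mu(x+x_0))$. For $\omega=0$ let $\Phi(x)=1/(x+x_0)$. In both cases $x_0>0$ is fixed by $\Phi(0)=a$. For $\omega<0$ let
\[
b=\min\big(a,\sqrt{-\omega/3}\,\big),\qquad k=\sqrt{-\omega-2b^2},\qquad y_0=\sqrt{a^2-b^2},
\]
\[
y(x)=\frac{y_0}{1+y_0x},\qquad \Phi(x)=ae^{ikx}\,\frac{b+iy(x)}{b+iy_0}.
\]
\end{definition}

Note that $k\ge b$, with $k=b$ whenever $b<a$. The number $c=\Phi'(0)$ is
\begin{equation}\label{E:c}
c=\begin{cases}
-a\sqrt{\omega+a^2} & \text{if }\omega\ge0,\\[2pt]
a^{-1}\big[-(a^2+\omega/3)^{3/2}+i(-\omega/3)^{3/2}\big] & \text{if }-3a^2<\omega<0,\\[2pt]
ia\sqrt{-\omega-2a^2} & \text{if }\omega\le-3a^2 .
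\end{cases}
\end{equation}
For $\omega<0$ we also need the rarefaction wave
\begin{equation}\label{E:fan}
\sigma^0(x,t)=\min\Big\{b,\Big(\frac K3-\frac x{6t}\Big)_+\Big\},\qquad K=k+2b .
\end{equation}

\begin{theorem}\label{T:main}
Let $a>0$ and $\omega\neq0$, and let $u$ solve \eqref{E:nls}, \eqref{E:data}.
\begin{enumerate}
\item \emph{Time trace:} $\displaystyle\int_0^\infty|\partial_xu(0,t)-ce^{i\omega t}|^2\,dt<\infty$.
\item \emph{Near field:} $e^{-i\omega t}u(\cdot,t)\to\Phi$ as $t\to\infty$, uniformly on bounded intervals.
\item \emph{Far field:} If $\omega<0$, then
\[
\sup_{t\ge1}\Big(\big\||u|^2-(\sigma^0)^2\big\|_{L^2(\mathbb R^+)}+\big\|\partial_xu-i(K-2\sigma^0)u\big\|_{L^2(\mathbb R^+)}\Big)<\infty .
\]
\item \emph{Pointwise limit:} If in addition $\phi\in H^2(\mathbb R^+)$ and $h\in C^2\cap\ell^1H^2$, then $\partial_xu(0,t)-ce^{i\omega t}\to0$ as $t\to\infty$.
\end{enumerate}
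\end{theorem}

For comparison with (c), $\|(\sigma^0)^2\|_{L^2(\mathbb R^+)}$ grows like $t^{1/2}$. By (a) and the mass identity, when $-3a^2<\omega<0$ mass enters at the mean rate $2(-\omega/3)^{3/2}$, however large $a$ is.

At the one remaining frequency we obtain a weaker mode of convergence.

\begin{proposition}\label{P:zero}
Let $a>0$ and $\omega=0$. Suppose that \eqref{E:data} holds and $x\phi\in L^2(\mathbb R^+)$. Then, as $t\to\infty$, $u(\cdot,t)\to\Phi$ in $H^1(0,L)$ for every $L$, and $\int_t^{t+1}|\partial_xu(0,t')-c|^2\,dt'\to0$.
\end{proposition}

From \cite{H} we take the description of the boundary as a point source controlled by time traces. It yields the Neumann value and its continuous dependence on the data. Part (b) follows from (a) by compactness and a Carleman estimate, since the sources that generate the difference between $u$ and $e^{i\omega t}\Phi$ vanish in the limit. Part (a) is a nonlinear, global in time analogue of the time trace inequality, and its proof uses the following tools.

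For $\omega<0$ we use the relative entropy method of Dafermos \cite{D}, in the modulated energy form familiar from semiclassical limits \cite{LZ}. The picture of a boundary layer attached to a smoothed rarefaction wave comes from the viscous inflow problem \cite{MN}. There are two new points. The boundary flux of the modulated energy is a negative square when $\omega\le-3a^2$. For $-3a^2<\omega<0$ it becomes one after a correction built from the momentum of $u/\Phi$. (Division by the profile is a device of \cite{LM}.) For $\omega\ge0$ we use a virial identity in the manner of \cite{KMM}, which here turns out to be coercive for perturbations of any size. Integrability enters only in (d), through one of the conservation laws of \cite{ZS}.

We prove nothing about the focusing equation or about boundary data with several harmonics, and we obtain no rate in (d).

Let us describe the earlier work. Global existence for \eqref{E:nls} is known; see \cite{CB}, \cite{BSZ}, and for recent work \cite{FLL}. That periodic forcing should produce an eventually periodic response was suggested by the wave tank experiments of \cite{BPS}; see the discussion of open problems in \cite{BF}. The matter is central to the method of Fokas \cite{F}, whose Riemann--Hilbert problem involves both boundary values although only one is prescribed. Decaying Dirichlet data were treated in \cite{AK}. For the datum $ae^{i\omega t}$ in the focusing case, \cite{BIK} derive large time asymptotics under an assumption on the behavior of the Neumann value, and \cite{BKSZ} study that assumption numerically. Lenells and Fokas \cite{LF} characterize asymptotically periodic pairs of boundary values, and obtain asymptotic periodicity in a small amplitude expansion.

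The closest works are \cite{L} and \cite{FLQ}. Lenells \cite{L} assumes, for the defocusing equation, that the Neumann value approaches some $ce^{i\omega t}$, and deduces that $(a,\omega,c)$ lies in one of several families. The expressions in \eqref{E:c} occur among them. Fromm, Lenells and Quirchmayr \cite{FLQ} construct a class of solutions with such boundary values by restricting step-like solutions on the line. Theorem~\ref{T:main} shows that convergence takes place for the solution with prescribed data, and decides which of the candidate values occurs. We know of no earlier result of this kind for general initial data.

Outline: Notation and quoted results are in \S\ref{S:N}. The Neumann value and the balance laws are obtained in \S\ref{S:BF}. The estimates for $\omega<0$ occupy \S\ref{S:R} and \S\ref{S:BL}, and those for $\omega\ge0$ occupy \S\ref{S:V}. Theorem~\ref{T:main} is proved in \S\ref{S:main}, and Prop.~\ref{P:zero} in \S\ref{S:zero}.

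\section{Notations and some known results}\label{S:N}

Unmarked integrals and norms are taken in $x\in\mathbb R^+$. Constants may depend on the data and on the weights in use, but not on $t$. An identity for a time derivative means that the quantity is locally absolutely continuous and that the identity holds almost everywhere.

Put $v=e^{-i\omega t}u$, so that
\begin{equation}\label{E:v}
iv_t+v_{xx}-\omega v-2|v|^2v=0,\qquad v(0,t)=a+h(t).
\end{equation}
We write
\begin{gather*}
g=v_x(0,t),\qquad d=g-c,\qquad \eps=|h|+|h'|,\\
\rho=|v|^2,\qquad j=\I(\bar vv_x),\qquad \mathcal E=\int|v_x|^2+\omega\rho+\rho^2 .
\end{gather*}
By \eqref{E:data}, $\eps\in L^1\cap L^2(0,\infty)$, and $h$ is bounded and tends to zero.

\begin{lemma}[\cite{H}, main theorem and uniqueness, $s=1$]\label{L:lwp}
If $\phi\in H^1(\mathbb R^+)$, $f\in H^{3/4}_{\rm loc}$ and $\phi(0)=f(0)$, then \eqref{E:nls} has a unique maximal solution in $C([0,T^*);H^1)$. If $T^*<\infty$, its $H^1$ norm is unbounded. For $T<T^*$, data close to $(\phi,f)$ in $H^1\times H^{3/4}(0,T)$ give solutions close to $u$ in $C([0,T];H^1)$.
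\end{lemma}

\begin{lemma}[\cite{CB}]\label{L:reg}
If $\phi\in H^2(\mathbb R^+)$, $f\in C^2([0,\infty))$ and $\phi(0)=f(0)$, then the solution lies in $C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$.
\end{lemma}

We call these solutions \emph{regular}. Let $H^s_0(\mathbb R^+)$ consist of the functions whose extension by zero is in $H^s(\mathbb R)$. A function in $H^{3/4}(\mathbb R^+)$ that vanishes at $0$ lies in $H_0^{3/4}(\mathbb R^+)$, with comparable norm \cite[\S2]{H}.

Let $\mathcal I_\alpha$ be the Riemann--Liouville integral, that is, convolution with $t_+^{\alpha-1}/\Gamma(\alpha)$. The boundary forcing operator of \cite{H} is
\[
\mathcal Lf(x,t)=2e^{i\pi/4}\int_0^te^{i(t-t')\partial_x^2}\delta_0(x)\,\mathcal I_{-1/2}f(t')\,dt' .
\]

\begin{lemma}[{\cite[\S\S3, 4, 6]{H}}; part (a) is from \cite{KPV}]\label{L:lin}\quad
\begin{enumerate}
\item $\|e^{it\partial_x^2}\psi|_{x=0}\|_{H^{3/4}(0,T)}\le C_T\|\psi\|_{H^1(\mathbb R)}$.
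\item $\mathcal I_{-1/2}$ is bounded from $H^{3/4}_0(\mathbb R^+)$ to $H_0^{1/4}(\mathbb R^+)$.
\item If $f\in H^{3/4}_0(\mathbb R^+)$, then $\mathcal Lf\in C([0,T];H^1(\mathbb R))$ is even in $x$, vanishes at $t=0$, equals $f$ at $x=0$, and satisfies
\[
(i\partial_t+\partial_x^2)\mathcal Lf=2e^{3\pi i/4}\delta_0\,\mathcal I_{-1/2}f .
\]
\end{enumerate}
\end{lemma}

Finally, if $z(0)=0$, then Hardy's inequality and Cauchy--Schwarz give
\begin{equation}\label{E:hardy}
\int\frac{|z|^2}{x^2}\le4\int|z_x|^2,\qquad |z(x)|^2\le x\int|z_x|^2 .
\end{equation}

\section{The Neumann value and the balance laws}\label{S:BF}

\begin{lemma}\label{L:trace}
Let $w\in C([0,T];H^2)\cap C^1([0,T];L^2)$ solve $iw_t+w_{xx}=F$ on the half-line. Then
\[
\|w_x(0,\cdot)\|_{H^{1/4}(0,T)}\le C_T\big(\|w(\cdot,0)\|_{H^1}+\|w(0,\cdot)\|_{H^{3/4}(0,T)}+\|F\|_{L^2_TH^1}\big).
\]
\end{lemma}

\begin{proof}
Extend $w$ and $F$ evenly and set
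\[
U=e^{it\partial_x^2}w(\cdot,0)-i\int_0^te^{i(t-t')\partial_x^2}F(t')\,dt'.
\]
For fixed $t'$, the function $[e^{i(t-t')\partial_x^2}F(t')](0)-F(0,t')$ vanishes at $t=t'$. By Lemma~\ref{L:lin}(a), its product with the characteristic function of $\{t>t'\}$ has $H^{3/4}(0,T)$ norm at most $C_T\|F(t')\|_{H^1}$. Also $\int_0^tF(0,t')\,dt'$ has $H^1(0,T)$ norm at most $C_T\|F\|_{L^2_TH^1}$. Hence $f_1=w(0,\cdot)-U(0,\cdot)$, which vanishes at $t=0$, extends to an element of $H_0^{3/4}(\mathbb R^+)$ bounded by the right side of the asserted inequality.

Uniqueness for the linear Dirichlet problem gives $w=U+\mathcal Lf_1$ for $x>0$, and so for all $x$. Apply $i\partial_t+\partial_x^2$ and compare the coefficients of $\delta_0$ to get $w_x(0+,\cdot)=e^{3\pi i/4}\mathcal I_{-1/2}f_1$. Now use Lemma~\ref{L:lin}(b).
\end{proof}

Equation \eqref{E:v} gives $\rho_t+2j_x=0$ and $j_t+S_x=0$, where
\begin{equation}\label{E:S}
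S=2|v_x|^2+\rho^2-\tfrac12\rho_{xx}=|v_x|^2-\omega\rho-\rho^2-\I(\bar vv_t).
\end{equation}
Accordingly we define the boundary values of $j$, $\frac12\rho_x$ and $S$ by
\begin{gather*}
j_0=\I\big((a+\bar h)g\big),\qquad r_0=\R\big((a+\bar h)g\big),\\
S_0=|g|^2-\omega|a+h|^2-|a+h|^4-\I\big((a+\bar h)h'\big).
\end{gather*}

\begin{proposition}\label{P:laws}
Under \eqref{E:data}, the solution is global and has a Neumann value. For every smooth real $\psi(x,t)$ that is bounded together with its derivatives,
\begin{align}
\frac{d\mathcal E}{dt}&=-2\R(\bar h'g),\label{E:E}\\
\frac d{dt}\int\psi\rho&=2\psi(0)j_0+\int\psi_t\rho+2\psi_xj,\label{E:M}\\
\frac d{dt}\int\psi j&=\psi(0)S_0+\psi_x(0)r_0+\int\psi_tj+\psi_x(2|v_x|^2+\rho^2)+\tfrac12\psi_{xx}\rho_x .\label{E:P}
\end{align}
\end{proposition}

\begin{proof}
For regular solutions these follow by integration by parts. In general, fix $T<T^*$ and approximate $(\phi,f)$ in $H^1\times H^1(0,T)$ by compatible data in $H^2\times C^2$. By Lemma~\ref{L:lwp} the corresponding regular solutions converge in $C([0,T];H^1)$, and so do their nonlinearities. By Lemma~\ref{L:trace}, applied to differences, their Neumann values converge in $L^2(0,T)$. Thus Definition~\ref{D:neumann} and the integrated identities pass to the limit.

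Global existence follows as in \cite{CB}, \cite{BSZ}. Suppose $T^*<\infty$, and let $Y$ be the supremum over $[0,T]$ of $1+\int(|v_x|^2+\rho+\rho^2)$. Identity \eqref{E:P} with $\psi=1$ gives $\int_0^T|g|^2dt\le CY$. Then \eqref{E:E} and \eqref{E:M} give $Y\le C+CY^{1/2}$, uniformly in $T<T^*$. This contradicts Lemma~\ref{L:lwp}.
\end{proof}

For the stationary solution $\Phi$, the quantities $j$ and $S$ are constants, namely $J=a\I c$ and $\Sigma=|c|^2-\omega a^2-a^4$. By \eqref{E:c},
\begin{equation}\label{E:JS}
J=\Sigma=0\quad(\omega\ge0),\qquad J=kb^2,\quad\Sigma=2k^2b^2+b^4\quad(\omega<0).
\end{equation}
From the definitions,
\begin{equation}\label{E:bv}
\begin{aligned}
j_0-J&=a\I d+O(|h|(1+|d|)),\\
r_0-a\R c&=a\R d+O(|h|(1+|d|)),\\
S_0-\Sigma&=|d|^2+2\R(\bar cd)+O(\eps).
\end{aligned}
\end{equation}

\section{Estimates for the rarefaction wave}\label{S:R}

In this section and the next, $\omega<0$ and $t\ge1$. Define $\sigma^0$ by \eqref{E:fan} for all $x\in\mathbb R$. Fix $0\le\theta\in C_c^\infty(1,2)$ with integral $1$, and set
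\[
\sigma(x,t)=\int_1^2\sigma^0(x-t^{1/3}z,t)\,\theta(z)\,dz,\qquad\kappa=K-2\sigma,\qquad R=\sigma_t+2(\kappa-\sigma)\sigma_x .
\]

\begin{lemma}\label{L:sigma}
The function $\sigma$ is smooth, $0\le\sigma\le b$, and $-1/(6t)\le\sigma_x\le0$. We have $(\sigma,\kappa)=(b,k)$ for $x\le1$ and $\sigma=0$ for $x\ge Ct$. Moreover
\[
\|\sigma-\sigma^0\|_{L^2}\le Ct^{-1/6},\qquad \|R\|_{L^2}+\|\sigma_{xx}\|_{L^2}+\|\sigma_x^2\|_{L^2}\le Ct^{-7/6}.
\]
\end{lemma}

\begin{proof}
The qualitative statements follow from $k\ge b$ and the formula
\[
\sigma^0=b-\frac{(x-2(k-b)t)_+-(x-2Kt)_+}{6t}.
\]
So do the bounds $|\sigma-\sigma^0|\le Ct^{-2/3}$ and $\sigma_x^2\le Ct^{-2}$. Since $\sigma^0_{xx}$ consists of two point masses of size $1/(6t)$, we have $\|\sigma_{xx}\|_{L^2}\le Ct^{-1}t^{-1/6}$.

Finally $\sigma^0_t+(2K-6\sigma^0)\sigma^0_x=0$ and $2(\kappa-\sigma)=2K-6\sigma$. Therefore, with $\sigma^0$ and $\sigma_x^0$ evaluated at $x-t^{1/3}z$,
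\[
R=\int_1^2\big[6(\sigma^0-\sigma(x,t))-\tfrac13t^{-2/3}z\big]\sigma^0_x\,\theta(z)\,dz=O(t^{-5/3}).
\]
The functions $R$, $\sigma-\sigma^0$ and $\sigma_x$ vanish for $x\ge Ct$, and the $L^2$ bounds follow.
\end{proof}

Set
\begin{gather*}
Dv=v_x-i\kappa v,\qquad n=\rho-\sigma^2,\qquad l=j-\kappa\sigma^2,\\
Q=2|Dv|^2+n^2,\qquad \mathcal H=\int|Dv|^2+n^2 .
\end{gather*}
Every unit interval contains a point where $\rho\le b^2+\mathcal H^{1/2}$, and $|\partial_x|v||\le|Dv|$. Also $\rho_x=2\R(\bar vDv)$ and $l=\I(\bar vDv)+\kappa n$. Hence
\begin{equation}\label{E:byH}
\|v\|_{L^\infty}^2+\|n\|_{L^2}+\|l\|_{L^2}+\|\rho_x\|_{L^2}\le C(1+\mathcal H).
\end{equation}

In the next lemma $\kappa=K-2\sigma$ is regarded as a function of $\sigma$, and a prime denotes $d/d\sigma$.

\begin{lemma}\label{L:mult}
Let $A$, $B$, $Z$ be real polynomials in $\sigma$ with
\begin{equation}\label{E:ABZ}
A'=-(\kappa+\sigma)B',\qquad Z'=\sigma^3B',\qquad Z(0)=0 .
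\end{equation}
Let $\mathcal M=\int A\rho+Bj+Z$ and $\Gamma_B=\int_0^bB'\sigma^3(2\kappa-\sigma)\,d\sigma$. Then
\[
\frac{d\mathcal M}{dt}=2A(b)j_0+B(b)S_0+\Gamma_B+\int B'\sigma_xQ+O\big(t^{-7/6}(1+\mathcal H)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{E:M} and \eqref{E:P}, the derivative equals $2A(b)j_0+B(b)S_0$ plus
\[
\int(A'\rho+B'j+Z')\sigma_t+\big(2A'j+B'(2|v_x|^2+\rho^2)\big)\sigma_x+\tfrac12(B'\sigma_{xx}+B''\sigma_x^2)\rho_x .
\]
Let $X=l-(\kappa+\sigma)n$. Using \eqref{E:ABZ} and $|v_x|^2=|Dv|^2+2\kappa j-\kappa^2\rho$, we find
\begin{align*}
A'\rho+B'j+Z'&=B'X,\\
2A'j+B'(2|v_x|^2+\rho^2)&=B'\big[Q+2(\kappa-\sigma)X-\sigma^3(2\kappa-\sigma)\big].
\end{align*}
The terms containing $X$ add up to $\int B'RX$. This integral and the one containing $\rho_x$ are $O(t^{-7/6}(1+\mathcal H))$, by Lemma~\ref{L:sigma} and \eqref{E:byH}. Since $\sigma$ runs from $b$ to $0$, the last term in the bracket contributes $\Gamma_B$.
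\end{proof}

\begin{lemma}\label{L:H}
With $\beta=(S_0-\Sigma)-2k(j_0-J)$,
\[
\frac{d\mathcal H}{dt}=-2k\beta-4\int|\sigma_x|Q+O(\eps(1+|d|))+O\big(t^{-7/6}(1+\mathcal H)\big).
\]
\end{lemma}

\begin{proof}
We have $\mathcal H=\mathcal E-\mathcal M$ for the choice $A=\omega-\kappa^2+2\sigma^2$, $B=2\kappa$, $Z=-\sigma^4$. This choice satisfies \eqref{E:ABZ}, with $B'=-4$, $A(b)=-2k^2$ and $B(b)=2k$. Since $(\kappa\sigma^4)'=2\sigma^3(2\kappa-\sigma)$, we have $\Gamma_B=-2kb^4$, which equals $4k^2J-2k\Sigma$ by \eqref{E:JS}. Apply \eqref{E:E} and Lemma~\ref{L:mult}.
\end{proof}

\section{Estimates for the boundary layer}\label{S:BL}

By \eqref{E:bv},
\begin{equation}\label{E:beta}
\beta=|d|^2+2\R\big(\overline{(c-ika)}\,d\big)+O(\eps(1+|d|)).
\end{equation}
The linear term vanishes when $\omega\le-3a^2$. To remove it in the other case, set $p=|\Phi|^2=b^2+y^2$ and
\[
\varphi=1-\frac{b^2}p,\qquad\chi=b-\frac{b^5}{p^2},\qquad\mathcal B=\int\varphi j-\chi\rho .
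\]
Both weights are nonnegative and $O((1+x)^{-2})$.

\begin{lemma}\label{L:layer}
We have $|\mathcal B|\le C(1+\mathcal H)^{3/4}$ and
\[
\frac{d\mathcal B}{dt}\le\beta-\frac{b^2}{a^2}|d|^2+C\eps(1+|d|).
\]
\end{lemma}

\begin{proof}
The first claim follows from $\int(\varphi+\chi)\rho\le C(1+\mathcal H^{1/2})$ and $|j|\le|v||Dv|+K\rho$. If $b=a$, then $\mathcal B=0$ and the second claim is contained in \eqref{E:beta}.

Suppose $b<a$, so that $k=b$. From $y'=-y^2$ we get
\[
m=m_1+im_2:=\frac{\Phi'}\Phi=\frac{-y^3+ib^3}p,\qquad\varphi'=-\frac{2b^2y^3}{p^2}<0,\qquad\chi'=2m_2\varphi' .
\]
Put $\tilde n=\rho-p$, $\tilde l=j-J$ and $\tilde Q=2|v_x-mv|^2+\tilde n^2$. Expanding the square gives
\[
2|v_x|^2+\rho^2-(2|\Phi'|^2+p^2)=\tilde Q+2m_1\tilde n_x+4m_2\tilde l+2(p-|m|^2)\tilde n .
\]
Apply \eqref{E:P} with weight $\varphi$ and \eqref{E:M} with weight $\chi$. Subtract the same identities for the stationary solution $\Phi$, which hold because the weights decay. The integrals containing $\tilde l$ cancel, and we obtain
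\begin{equation}\label{E:B}
\begin{aligned}
\frac{d\mathcal B}{dt}={}&\varphi(0)(S_0-\Sigma)-2\chi(0)(j_0-J)+\varphi'(0)(r_0-a\R c)\\
&+\int\varphi'\tilde Q+\int\Lambda\tilde n_x+2(p-|m|^2)\varphi'\tilde n ,
\end{aligned}
\end{equation}
where $\Lambda=2m_1\varphi'+\frac12\varphi''=3b^2y^4/p^2$.

The first integral is nonpositive. For the second, note that $p-|m|^2=3b^2y^2/p$, so that
\[
\Lambda'=-\frac{12b^4y^5}{p^3}=2(p-|m|^2)\varphi' .
\]
The second integral is therefore $-\Lambda(0)\tilde n(0)=O(\eps)$.

It remains to evaluate the first line of \eqref{E:B}. We have $p(0)=a^2$, $\R c=-y_0^3/a$ and $\I c=b^3/a$. So that line equals
\[
\beta-\frac{b^2}{a^2}\Big[(S_0-\Sigma)-\frac{2\I c}a(j_0-J)-\frac{2\R c}a(r_0-a\R c)\Big].
\]
By \eqref{E:bv} the bracket is $|d|^2+O(\eps(1+|d|))$.
\end{proof}

\begin{proposition}\label{P:neg}
If $\omega<0$, then
\[
\sup_{t\ge1}\mathcal H+\int_1^\infty|d|^2\,dt+\int_1^\infty\!\!\int|\sigma_x|Q\,dx\,dt<\infty .
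\]
\end{proposition}

\begin{proof}
For a large constant $C_0$, the quantity $\mathcal F=\mathcal H+2k\mathcal B+C_0$ satisfies $\mathcal F\ge\frac12(1+\mathcal H)$. Lemmas~\ref{L:H} and \ref{L:layer} and Young's inequality give
\[
\frac{d\mathcal F}{dt}+\frac{kb^2}{a^2}|d|^2+4\int|\sigma_x|Q\le C(\eps+\eps^2)+Ct^{-7/6}\mathcal F .
\]
Both $\eps+\eps^2$ and $t^{-7/6}$ are integrable on $(1,\infty)$, so Gronwall's inequality applies.
\end{proof}

\section{Estimates for nonnegative frequencies}\label{S:V}

In this section $\omega\ge0$. Then $\Phi>0$ and $\Phi'=-\Phi\sqrt{\omega+\Phi^2}$.

\begin{lemma}\label{L:energy}
The quantities $\mathcal E$ and $\|v\|_{L^\infty}$ are bounded, and $d\mathcal E/dt\in L^1(0,\infty)$.
\end{lemma}

\begin{proof}
Use \eqref{E:P} with a compactly supported $\psi(x)$ equal to $1$ near $0$. This gives $\int_N^{N+1}|g|^2dt\le C(1+\sup_{[N,N+1]}\mathcal E)$. By \eqref{E:E}, for integer $T$,
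\[
\int_0^T\Big|\frac{d\mathcal E}{dt}\Big|\,dt\le C\Big(1+\sup_{[0,T]}\mathcal E\Big)^{1/2}\sum_N\|h'\|_{L^2(N,N+1)} .
\]
The claims about $\mathcal E$ follow. Finally $\|v\|^3_{L^\infty}\le3\|v_x\|_{L^2}\|\rho\|_{L^2}$.
\end{proof}

Let $w=v-\Phi-h(t)e^{-x}$ and $w_1=\R w$. Then $w(0,t)=0$ and $w_x(0,t)=d+h$. Define
\begin{equation}\label{E:G}
G(w)=|\Phi+w|^4-\Phi^4-4\Phi^3w_1=(|w|^2+2\Phi w_1)^2+2\Phi^2|w|^2 .
\end{equation}

\begin{lemma}\label{L:virial}
For smooth real $\psi(x)$, bounded together with its derivatives,
\[
\frac d{dt}\int\psi\I(\bar ww_x)=\psi(0)|d+h|^2+\mathcal V_\psi+O(\eps),
\]
where
\begin{align*}
\mathcal V_\psi={}&\int2\psi'|w_x|^2-\tfrac12\psi'''|w|^2+\psi'(|w|^4+2\Phi w_1|w|^2)\\
&+\int4\psi|\Phi'|\,(2\Phi w_1^2+\Phi|w|^2+w_1|w|^2).
\end{align*}
\end{lemma}

\begin{proof}
We have $iw_t+w_{xx}-\omega w-\mathcal N=F$, where $\mathcal N=\partial G/\partial\bar w$. Lemma~\ref{L:energy} gives $|F|\le C\eps e^{-x}$. For regular solutions,
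\begin{align*}
\partial_t\I(\bar ww_x)={}&-\partial_x\big[2|w_x|^2-\tfrac12(|w|^2)_{xx}+\R(\bar w\mathcal N)-G+\R(\bar wF)\big]\\
&-\Phi'\partial_\Phi G+2\R(\bar Fw_x).
\end{align*}
As in \eqref{E:S}, the boundary value of the bracket is $|w_x(0,t)|^2$. Also
\[
\R(\bar w\mathcal N)-G=|w|^4+2\Phi w_1|w|^2,\qquad \partial_\Phi G=4(2\Phi w_1^2+\Phi|w|^2+w_1|w|^2).
\]
Multiply by $\psi$, integrate by parts, and pass to general solutions as in Prop.~\ref{P:laws}. The terms containing $F$ are $O(\eps)$.
\end{proof}

Taking $\psi$ supported in $[0,1]$ with $\psi(0)=1$, we get for $t_1<t_2$
\begin{equation}\label{E:loctrace}
\int_{t_1}^{t_2}|d|^2dt\le C\sum_{i=1,2}\|w(t_i)\|_{H^1(0,1)}^2+C\int_{t_1}^{t_2}\big(\|w\|^2_{H^1(0,1)}+\eps\big)\,dt .
\end{equation}

The next inequality requires no smallness of $w$.

\begin{lemma}\label{L:point}
If $\gamma\ge2x\Phi$, then
\begin{multline*}
|w|^4+2\Phi w_1|w|^2+2\gamma\Phi(2\Phi w_1^2+\Phi|w|^2+w_1|w|^2)\\
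\ge-\Big(\frac1{36x^2}+(\gamma-2)_+^2\Phi^2\Big)|w|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
The left side equals
\[
\big(|w|^2+(1+\gamma)\Phi w_1\big)^2+\Phi^2\big(2\gamma|w|^2-(1-\gamma)^2w_1^2\big),
\]
which is at least $-(\gamma^2-4\gamma+1)\Phi^2|w|^2$. For $\gamma\le\frac13$ the quadratic $\gamma^2-4\gamma+1$ is at most $1$, and $\Phi\le1/(6x)$. For $\frac13\le\gamma\le2$ it is negative. For $\gamma\ge2$ it is at most $(\gamma-2)^2$.
\end{proof}

\begin{proposition}\label{P:pos}
If $\omega>0$, then $d\in L^2(0,\infty)$.
\end{proposition}

\begin{proof}
For $0<\nu<\mu/2$ take $\psi=(1-e^{-\nu x})/\nu$ and $z=e^{-\nu x/2}w$. Integration by parts gives
\[
\int2\psi'|w_x|^2-\tfrac12\psi'''|w|^2=2\int|z_x|^2 .
\]
Let $\gamma=2\psi|\Phi'|/(\psi'\Phi)$. Since $\psi/\psi'\ge x$ and $|\Phi'|\ge\Phi^2$, Lemma~\ref{L:point} applies. Together with \eqref{E:hardy} it yields
\[
\mathcal V_\psi\ge\Big(2-\frac19-I_\nu\Big)\int|z_x|^2,\qquad I_\nu=\int x(\gamma-2)_+^2\Phi^2 .
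\]
Put $s=\mu(x+x_0)$. As $\nu\to0$ we have $\gamma\to2\mu x\coth s\le2s\coth s$. By dominated convergence,
\[
\lim_{\nu\to0}I_\nu\le4\int_0^\infty\frac{s(s\coth s-1)^2}{\sinh^2s}\,ds .
\]
With $e(s)=s^3/\sinh^2s$, the integrand equals $\frac16e''+\frac13e$. We have $e'(0)=1$, and the expansion $\sinh^{-2}s=4\sum_{N\ge1}N\exp(-2Ns)$ gives $\int_0^\infty e\,ds=\frac32\zeta(3)$. The limit is therefore at most $2\zeta(3)-\frac23<1.74$.

Fix $\nu$ so small that $\mathcal V_\psi\ge\frac1{10}\int|z_x|^2$. By Lemma~\ref{L:energy}, $w$ is bounded in $H^1$. Since $\psi(0)=0$, Lemma~\ref{L:virial} gives $\int_0^\infty\|z_x\|_{L^2}^2dt<\infty$. Hence $\int_0^\infty\|w\|_{H^1(0,1)}^2dt<\infty$, and \eqref{E:loctrace} completes the proof.
\end{proof}

\section{Convergence: Proof of Theorem \ref{T:main}}\label{S:main}

Part (a) is contained in Props.~\ref{P:neg} and \ref{P:pos}. Part (c) follows from Prop.~\ref{P:neg}, \eqref{E:byH} and the bound on $\sigma-\sigma^0$ in Lemma~\ref{L:sigma}. By Prop.~\ref{P:neg} and \eqref{E:byH} if $\omega<0$, and by Lemma~\ref{L:energy} if $\omega>0$, we also have
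\begin{equation}\label{E:bounds}
\sup_{t\ge0}\big(\|v\|_{L^\infty}+\|v\|_{H^1(0,L)}\big)<\infty\qquad\text{for every }L.
\end{equation}

\subsection{The near field}
Write $P=i\partial_t+\partial_x^2$, and let $W$ be $v-\Phi$ extended by zero to $x<0$. On the whole line,
\begin{equation}\label{E:sources}
PW=F+d(t)\delta_0+h(t)\delta_0',\qquad|F|\le C_1|W| .
\end{equation}
The equation is immediate for regular solutions, and follows in general by the approximation in Prop.~\ref{P:laws}. The bound on $F$ comes from \eqref{E:bounds}.

Let $t_N\to\infty$. By \eqref{E:bounds} and \eqref{E:v}, $v$ is bounded in $H^1(0,L)$ and $v_t$ in $H^{-1}(0,L)$. So a subsequence of $W(x,t+t_N)$ converges locally uniformly on $[0,\infty)\times\mathbb R$. By part (a), the translates of both point sources in \eqref{E:sources} tend to zero. The limit $W_\infty$, extended by zero, is thus bounded, vanishes for $x\le0$, has $\partial_xW_\infty\in L^\infty_tL^2_{\rm loc}$, and satisfies $|PW_\infty|\le C_1|W_\infty|$ on $\mathbb R^2$. To prove (b) it suffices to show that $W_\infty=0$. We do this by a standard Carleman argument.

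Fix $L>0$ and let $\vartheta=\frac\lambda2(L+2-x)^2$. The symmetric and antisymmetric parts of $e^\vartheta Pe^{-\vartheta}$ are $P+\vartheta'^2$ and $-2\vartheta'\partial_x-\vartheta''$. Their commutator is $-4\lambda\partial_x^2+4\lambda\vartheta'^2$. Hence
\[
2\lambda^{3/2}\|e^\vartheta V\|_{L^2(\mathbb R^2)}\le\|e^\vartheta PV\|_{L^2(\mathbb R^2)}
\]
whenever $V$ and $PV$ lie in $L^2(\mathbb R^2)$ and the $x$-support of $V$ is a compact subset of $(-\infty,L+1)$. The reduction to smooth $V$ is by mollification.

Take $V=(1+t^2)^{-1/2}\xi(x)W_\infty$, where $\xi$ is smooth, equals $1$ for $x\le L$, and vanishes for $x\ge L+\frac12$. Then $|PV|\le(C_1+1)|V|+H$, with $H\in L^2(\mathbb R^2)$ supported in $L\le x\le L+\frac12$. Since $\vartheta$ decreases on $(-\infty,L+1)$, for large $\lambda$ we obtain
\[
(2\lambda^{3/2}-C_1-1)\|V\|_{L^2(x<L)}\le\|H\|_{L^2(\mathbb R^2)}.
\]
Let $\lambda\to\infty$. As $L$ is arbitrary, $W_\infty=0$.

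\subsection{The pointwise limit}
Under the hypotheses of (d), the solution is regular, $h'$ is bounded, and $h''\in L^1(0,\infty)$. It suffices to prove
\begin{equation}\label{E:H2}
\sup_{t\ge1}\|v_{xx}\|_{L^2(0,1)}<\infty .
\end{equation}
Indeed, $|d|\le C\|v-\Phi\|_{L^2(0,1)}^{1/4}\|v-\Phi\|_{H^2(0,1)}^{3/4}$ then tends to zero by (b).

\begin{lemma}\label{L:higher}
Let $q=|v_t|^2+2j^2-\frac12\rho_x^2-2\rho^3-2\omega\rho^2$. For a regular solution,
\[
\frac d{dt}\Big[\int q-2\I(\bar h'g)\Big]=4j_0S_0-2\I(\bar h''g)+2r_0\frac d{dt}|a+h|^2 .
\]
\end{lemma}

\begin{proof}
Write the mass identity for the difference quotient $(v(t+s)-v(t))/s$ and test it against a function of $t$. In the boundary term, move the difference quotient off $g$. Letting $s\to0$ gives
\[
\frac d{dt}\Big[\int|v_t|^2-2\I(\bar h'g)\Big]=-2\I(\bar h''g)-4\int\rho_t\I(\bar vv_t).
\]
By \eqref{E:S}, $-4\I(\bar vv_t)=2S-\rho_{xx}+6\rho^2+4\omega\rho$. After multiplication by $\rho_t$, the last two terms give the derivative of $2\rho^3+2\omega\rho^2$.

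Next, $j\in C_tH^1$, and \eqref{E:P} says that $j_t$ is the functional $\psi\mapsto\psi(0)S_0+\int\psi_xS$ on $H^1(\mathbb R^+)$. Hence
\[
\frac d{dt}\int2j^2=4j_0S_0+4\int j_xS=4j_0S_0-2\int\rho_tS .
\]
Finally, $\rho\in C_tH^2\cap C^1_tL^2$ has boundary value $|a+h|^2\in C^1$, so
\[
\frac d{dt}\int\tfrac12\rho_x^2=-\int\rho_t\rho_{xx}-2r_0\frac d{dt}|a+h|^2 .
\]
Combining these identities proves the lemma.
\end{proof}

Suppose first that $\omega<0$. We use Lemma~\ref{L:mult} with
\begin{align*}
A&=-3\kappa^4+6\sigma^4-2\omega\kappa^2+4\omega\sigma^2+\omega^2,\\
B&=4\kappa(\kappa^2+3\sigma^2+\omega),\\
Z&=-\sigma^4(6\kappa^2+4\sigma^2+2\omega).
\end{align*}
Here $B'=-24(\kappa^2-\kappa\sigma+\sigma^2)-8\omega$, and \eqref{E:ABZ} holds. An antiderivative of $B'\sigma^3(2\kappa-\sigma)$ is $-4\kappa\sigma^4(3\kappa^2+3\sigma^2+\omega)$. Since $\omega=-k^2-2b^2$, we find
\[
A(b)=2\Sigma,\qquad B(b)=4J,\qquad\Gamma_B=-4J\Sigma .
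\]
Let $\mathcal K=\int q-\mathcal M-2\I(\bar h'g)$. Lemmas~\ref{L:mult} and \ref{L:higher} and Prop.~\ref{P:neg} give
\begin{equation}\label{E:K}
\frac{d\mathcal K}{dt}=4(j_0-J)(S_0-\Sigma)+O\big((|h'|+|h''|)|g|\big)+\mathcal R(t),\qquad\mathcal R\in L^1(1,\infty).
\end{equation}

To bound $\mathcal K$ from below, set $\Omega=\kappa^2+2\sigma^2+\omega$, which vanishes for $x\le1$. We have
\begin{align*}
|v_t|^2&=|v_t+i\Omega v|^2-2\Omega\I(\bar vv_t)-\Omega^2\rho,\\
-\I(\bar vv_t)&=|Dv|^2+2\kappa j+(\omega-\kappa^2)\rho+2\rho^2-\tfrac12\rho_{xx}.
\end{align*}
Insert these in $q$ and expand about $(\rho,j)=(\sigma^2,\kappa\sigma^2)$. The result is
\begin{align*}
q-A\rho-Bj-Z={}&|v_t+i\Omega v|^2+2\Omega|Dv|^2-\Omega\rho_{xx}-\tfrac12\rho_x^2\\
&+2l^2+(4\Omega-2\omega-2\rho-4\sigma^2)n^2 .
\end{align*}
Note that $-\int\Omega\rho_{xx}=\int\Omega_x\rho_x$. By \eqref{E:byH} and Prop.~\ref{P:neg}, the integral of every term on the right except the first is bounded in time. Using \eqref{E:v} and \eqref{E:bounds} on $(0,1)$, we conclude that
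\begin{equation}\label{E:Klow}
\|v_{xx}\|^2_{L^2(0,1)}\le2\mathcal K+C(1+|g|).
\end{equation}

If $\omega>0$, let $\mathcal K=\int q-2\I(\bar h'g)$. Then \eqref{E:K} holds with $\mathcal R=0$, because $J=\Sigma=0$. Inequality \eqref{E:Klow} holds because $v$ is bounded in $H^1$.

In both cases let $Y=\sup_{1\le t\le T}\|v_{xx}\|_{L^2(0,1)}$, so that $|g|+|d|\le C(1+Y)$ on $[1,T]$. By \eqref{E:bv},
\[
|(j_0-J)(S_0-\Sigma)|\le C(|d|^2+\eps^2)(1+|d|).
\]
Part (a) and \eqref{E:K} now give $\mathcal K\le C(1+Y)$ on $[1,T]$. By \eqref{E:Klow}, $Y^2\le C(1+Y)$ with $C$ independent of $T$. This proves \eqref{E:H2} and completes the proof of Theorem~\ref{T:main}.

\section{Zero frequency: Proof of Prop.\ \ref{P:zero}}\label{S:zero}

Here $\Phi=1/(x+a^{-1})$, $c=-a^2$, and $\int\Phi'^2=\int\Phi^4=a^3/3$. Let $w$ be as in \S\ref{S:V}. By Lemma~\ref{L:energy} and \eqref{E:hardy}, the integral $\int(|w_x|^2+x^{-2}|w|^2+|w|^4)$ is bounded in time.

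We first prove convergence in the mean. Fix $L>0$ and $0<\eta<1$. Choose a compactly supported smooth $\xi$ with $0\le\xi\le1$, $\xi=1$ on $[0,L]$, and $|x^i\xi^{(i)}|\le\eta$ for $i=1,2,3$. A slowly varying function of $\log x$ will do. For $\psi=x\xi^2$ we have $\psi'=\xi^2+O(\eta)$ and $\psi'''=O(\eta x^{-2})$.

Apply Lemma~\ref{L:point} with $\gamma=2x\Phi<2$, and then \eqref{E:hardy} to $\xi w$. This gives
\[
\mathcal V_\psi\ge\int\xi^2\Big(2|w_x|^2-\frac{|w|^2}{36x^2}\Big)-C\eta\ge\int_0^L|w_x|^2\,dx-C\eta ,
\]
with $C$ independent of $\eta$. The functional $\int\psi\I(\bar ww_x)$ is bounded in time. Average Lemma~\ref{L:virial} over $[0,T]$, let $T\to\infty$, and then let $\eta\to0$. Together with \eqref{E:loctrace}, this shows that for every $L$
\begin{equation}\label{E:mean}
\frac1T\int_0^T\big(\|w\|^2_{H^1(0,L)}+|d|^2\big)\,dt\to0\qquad\text{as }T\to\infty.
\end{equation}

We now remove the time average by means of the pseudoconformal law. Since $x\phi\in L^2$, truncation of the weights in \eqref{E:M} and \eqref{E:P} shows that $xv(t)\in L^2$ and
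\[
\frac d{dt}\int x^2\rho=4\int xj,\qquad\frac d{dt}\int xj=r_0+\int2|v_x|^2+\rho^2 .
\]
Let $V=e^{-ix^2/4t}v$ and $\mathcal P=\int|V_x|^2+|V|^4$. Then $t\mathcal P=t\mathcal E-\int xj+\frac1{4t}\int x^2\rho$, and so
\[
\frac d{dt}(t\mathcal P)=t\frac{d\mathcal E}{dt}-r_0-\int|V_x|^2 .
\]
Average this over $[1,T]$ and let $T\to\infty$. The mean of $t\,d\mathcal E/dt$ tends to zero, since $d\mathcal E/dt\in L^1$. By \eqref{E:mean}, the mean of $-r_0$ tends to $a^3$, and the mean of $\int_0^L|V_x|^2dx$ tends to $\int_0^L\Phi'^2dx$ for each $L$. Therefore
\[
\limsup_{T\to\infty}\mathcal P(T)\le a^3-\tfrac13a^3=\tfrac23a^3 .
\]

On the other hand, $\Phi''=2\Phi^3$ and $V(0,t)=a+h$ give
\[
\mathcal P=\tfrac23a^3+2a^2\R h+\int|V_x-\Phi'|^2+G(V-\Phi),
\]
and $G\ge0$ by \eqref{E:G}. Hence $\|V_x-\Phi'\|_{L^2}\to0$. It follows that $v(t)\to\Phi$ in $H^1(0,L)$ for every $L$. Finally, \eqref{E:loctrace} on $[t,t+1]$ gives $\|d\|_{L^2(t,t+1)}\to0$, which completes the proof.

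\end{document}
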